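# A short elementary proof of two Apéry-like identities of Sun

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlton, Gangl, Lai, Xu and Zhao proved two series identities conjectured by Z.-W. Sun, using functional equations of polylogarithms of weights 3 and 4. We derive both from one telescoping relation. The first identity is a single Taylor coefficient of the resulting formulas. The second follows from another coefficient and three elementary integrals. The proof is self-contained and can be checked by hand.

## 1. Introduction

Let $H_n=\sum_{j=1}^n 1/j$ and $\beta(s)=\sum_{k\ge0}(-1)^k(2k+1)^{-s}$. Sun [13], [14, Conjectures 10.59(i) and 10.60] conjectured the following identities.

**Theorem.**

$$
\sum_{n=0}^\infty\frac{\binom{2n}{n}}{(2n+1)^2(-16)^n}\left(5H_{2n+1}+\frac{12}{2n+1}\right)=14\zeta(3), \tag{A}
$$

$$
\sum_{n=0}^\infty\frac{\binom{2n}{n}}{(2n+1)^3\,16^n}\left(9H_{2n+1}+\frac{32}{2n+1}\right)=40\beta(4)+\frac{5}{12}\pi\zeta(3). \tag{B}
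$$

**Previous proofs.** The theorem is due to Charlton, Gangl, Lai, Xu and Zhao [4]. They convert the series to log-sinh-cosh and log-sine-cosine integrals, and then to single-valued polylogarithms. For (A) they construct a 21-term functional equation of weight 3. For (B) they use three specializations of Kummer's two-variable equation of weight 4. Both equations are verified through Zagier's tensor criterion.

The same paper mentions a computer-aided proof of (A) using Au's package for colored multiple zeta values. Zhou [15, §1] later noted that (A) follows from two of his evaluations in terms of cyclotomic multiple zeta values of level 5. I know of no proof of (B) other than that in [4].

**What is new.** The contribution is a simpler proof of both identities.

- Identity (A) is the coefficient of $x$ in formula (1) below. Its proof uses no integrals, polylogarithms or golden-ratio identities.
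- For (B), the coefficient of $xu$ in the companion formula (2) replaces the difficult harmonic sum by easier sums. These reduce to integrals of a quadratic polynomial times a single log-sine, which we evaluate by parts. The only functional equations needed are the immediate duplication and triplication formulas for $\sum k^{-4}\sin kt$.

The tools are classical. The telescoping is that of Apéry (see [12]), Koecher [10] and Leshchiner [11], taken at odd integers and with a shift. Wilf–Zeilberger and Hurwitz-type versions of this method appear in [7, 8]. I claim no novelty for Lemma 1 itself; in particular, (2) is a limiting special case of a transformation of Chu and Zhang [6, Theorem 9]. Obtaining harmonic sums as Taylor coefficients is also standard [1, 5, 9]. None of these results is assumed below.

**Notation.** Throughout, $m=2n+1$, and sums without limits run over the nonnegative integers. Put

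$$
a_n=\frac{\binom{2n}{n}}{16^n}=\frac{1^2\,3^2\cdots(2n-1)^2}{4^n(2n)!}\le 4^{-n},
\qquad
h_n=\sum_{j=0}^{n-1}\frac1{(2j+1)^2},
$$

$$
p_n(u)=\prod_{j=0}^{n-1}\Bigl(1-\frac{u}{(2j+1)^2}\Bigr)=1-h_nu+\cdots,
\qquad
q_n(x)=\prod_{j=1}^{2n}\Bigl(1+\frac xj\Bigr)^{-1}=1-H_{2n}x+\cdots.
$$

## 2. The telescoping lemma

**Lemma 1.** Let $x,u$ be complex with $|x|,|u|\le 1/8$, and put $y_k=2k+1+2x$. Then

$$
\sum_k\frac1{y_k^2-u}=\sum_n(-1)^na_n\,p_n(u)\,q_n(x)\left[\frac1{y_n^2-u}+\frac1{4m(m+x)}\right], \tag{1}
$$

$$
\sum_k\frac{(-1)^ky_k}{y_k^2-u}=\sum_n a_n\,p_n(u)\,q_n(x)\left[\frac{y_n}{y_n^2-u}-\frac1{4(m+x)}\right]. \tag{2}
$$

All four series converge uniformly, so their Taylor coefficients at $x=u=0$ may be taken termwise.

*Proof.* The $p_n(u)$ are uniformly bounded, and $|q_n(x)|\le\prod_{j=1}^{2n}(1+1/j)=m$. Hence the terms on the right are uniformly $O(4^{-n})$. The terms on the left are uniformly $O(k^{-2})$ in (1), and $(-1)^k/(2k+1)+O(k^{-2})$ in (2). This proves uniform convergence.

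For $0\le n\le k$ define

$$
R(n,k)=\prod_{j=0}^{n-1}\frac{u-(2j+1)^2}{y_k^2-(2j+1)^2},
\qquad
T(n,k)=\frac{R(n,k)}{y_k+m}.
$$

The denominator of $R(n,k)$ is

$$
(y_k-m+2)(y_k-m+4)\cdots(y_k+m-2)=4^n\prod_{j=1}^{2n}(k-n+j+x). \tag{3}
$$

Therefore $T(n,k-1)=R(n,k)/(y_k-m)$ for $k>n$, and

$$
R(n,n)=(-1)^na_np_n(u)q_n(x),\qquad T(n,n)=\frac{R(n,n)}{2(m+x)}. \tag{4}
$$

For $k>n$, the definition of $R$ and partial fractions give

$$
\frac{R(n,k)-R(n+1,k)}{y_k^2-u}
=\frac{R(n,k)}{y_k^2-m^2}
=\frac{T(n,k-1)-T(n,k)}{2m}
=\frac{T(n,k-1)+T(n,k)}{2y_k}.
$$

Sum this over $0\le n<k\le K$, first as it stands and then multiplied by $(-1)^ky_k$. The left side telescopes in $n$. The third expression telescopes in $k$ in the first sum, and the fourth does so in the second. Since $R(0,k)=1$, we get

$$
\sum_{k=0}^K\frac{1-R(k,k)}{y_k^2-u}=\sum_{n=0}^K\frac{T(n,n)-T(n,K)}{2m},
$$

$$
\sum_{k=0}^K(-1)^ky_k\,\frac{1-R(k,k)}{y_k^2-u}=\sum_{n=0}^K\frac{(-1)^KT(n,K)-(-1)^nT(n,n)}{2}.
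$$

For fixed $n$ we have $T(n,K)\to0$ as $K\to\infty$. The factors in (3), and $y_k+m$, increase in modulus with $k$, so $|T(n,K)|\le|T(n,n)|=O(4^{-n})$. By dominated convergence, $\sum_{n\le K}|T(n,K)|\to0$. Letting $K\to\infty$ and inserting (4) gives (1) and (2). ∎

## 3. Proof of (A)

Put $u=0$ in (1). The bracket becomes

$$
\frac1{(m+2x)^2}+\frac1{4m(m+x)}=\frac5{4m^2}-\frac{17}{4m^3}\,x+\cdots.
$$

Comparing coefficients of $x$ and multiplying by $-4$ gives

$$
\sum_n(-1)^na_n\left(\frac{5H_{2n}}{m^2}+\frac{17}{m^3}\right)=16\sum_k\frac1{(2k+1)^3}=14\zeta(3).
$$

Since $H_{2n}=H_m-1/m$, this is (A). ∎

## 4. Proof of (B)

Define

$$
U=\sum_n\frac{a_nH_m}{m^3},\qquad
V=\sum_n\frac{a_n}{m^4},\qquad
Y=\sum_n\frac{a_nh_n}{m^2},\qquad
W=\sum_n\frac{a_nh_nH_m}{m}.
$$

The left side of (B) is $9U+32V$.

### Step 1. Eliminating $U$

Modulo $x^2$ and $u^2$, the $n$th term on the right of (2) is

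$$
a_n(1-h_nu)(1-H_{2n}x)\left[\frac3{4m}-\frac{7x}{4m^2}+\frac{u}{m^3}-\frac{6xu}{m^4}\right].
$$

Using $H_{2n}=H_m-1/m$, we find that its coefficient of $xu$ is

$$
a_n\left(-\frac{H_m}{m^3}-\frac5{m^4}+\frac{h_n}{m^2}+\frac{3h_nH_m}{4m}\right).
$$

The coefficient of $xu$ on the left of (2) is $-6\beta(4)$. Hence

$$
U=6\beta(4)-5V+Y+\tfrac34W. \tag{5}
$$

### Step 2. Integrals for $V$, $Y$ and $W$

Put $\theta=\pi/6$ and $s=2\sin t$, so that $s$ runs from $0$ to $1$ as $t$ runs from $0$ to $\theta$. The classical Maclaurin series of $\arcsin$ and $\arcsin^3$ read

$$
\sum_n\frac{a_ns^m}{m}=2t,\qquad \sum_n\frac{a_nh_ns^m}{m}=\frac{t^3}{3}. \tag{6}
$$

For completeness, here is a proof. Let $b_n=a_np_n(u)/m$ and $f(t)=\sum_n b_ns^m$. We have

$$
\frac{d^2}{dt^2}s^m=4m(m-1)s^{m-2}-m^2s^m,\qquad 4(m+1)(m+2)\,b_{n+1}=(m^2-u)\,b_n.
$$

Thus $f''=-uf$, with $f(0)=0$ and $f'(0)=2$. So $f=2t-ut^3/3+O(u^2)$, which gives (6).

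Differentiating (6) gives $\sum_n a_ns^{m-1}\,ds=2\,dt$ and $\sum_n a_nh_ns^{m-1}\,ds=t^2\,dt$. Combine these with

$$
\int_0^1s^{m-1}\log^3 s\,ds=-\frac6{m^4},\qquad
\int_0^1s^{m-1}\log s\,ds=-\frac1{m^2},\qquad
\int_0^1s^{m-1}\log(1-s)\,ds=-\frac{H_m}{m}.
$$

Termwise integration is valid because all terms have the same sign. Writing $L=\log(2\sin t)$, we obtain

$$
V=-\frac13\int_0^\theta L^3\,dt,\qquad
Y=-\int_0^\theta t^2L\,dt,\qquad
W=-\int_0^\theta t^2\log(1-2\sin t)\,dt. \tag{7}
$$

### Step 3. An antiderivative

Let $C(t)=\sum_{k\ge1}k^{-4}\sin kt$ be Clausen's function of order 4. It is twice continuously differentiable on $\mathbb R$, with

$$
C(0)=C''(0)=0,\qquad C'(0)=\zeta(3),\qquad C(\pi/2)=\beta(4).
$$

The standard Fourier series $\sum_{k\ge1}k^{-1}\cos kt=-\log(2\sin\frac t2)$ gives

$$
C'''(t)=\log\bigl(2\sin\tfrac t2\bigr)\qquad(0<t<2\pi).
$$

Directly from the series defining $C$,

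$$
C(t)-C(\pi-t)=\tfrac18C(2t),\qquad
C(t)+C\bigl(t+\tfrac{2\pi}3\bigr)+C\bigl(t-\tfrac{2\pi}3\bigr)=\tfrac1{27}C(3t).
$$

Put $c=C(2\theta)$ and $\kappa=C''(2\theta)$. Both constants will cancel. The first identity and its first two derivatives, at $t=2\theta$, give

$$
C(4\theta)=\tfrac89c,\qquad C'(2\theta)=-\tfrac34C'(4\theta),\qquad C''(4\theta)=\tfrac23\kappa. \tag{8}
$$

The second identity at $t=\theta$, and its derivative at $t=0$, give

$$
C(\theta)+C(5\theta)=\tfrac{28}{27}\beta(4),\qquad C'(4\theta)=-\tfrac49\zeta(3). \tag{9}
$$

In particular, $C'(2\theta)=\frac13\zeta(3)$.

### Step 4. Evaluating the integrals

**The sum $Y$.** Since $L=C'''(2t)$, integration by parts in (7) gives

$$
Y=-\Bigl[\tfrac12t^2C''(2t)-\tfrac12tC'(2t)+\tfrac14C(2t)\Bigr]_0^\theta
=-\tfrac12\theta^2\kappa+\tfrac16\theta\zeta(3)-\tfrac14c. \tag{10}
$$

**The sum $W$.** We have

$$
1-2\sin t=2\cos2\theta-2\cos(3\theta-t)=2\sin\frac{\theta-t}2\cdot2\sin\frac{5\theta-t}2.
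$$

Hence $\log(1-2\sin t)=C'''(\theta-t)+C'''(5\theta-t)$ for $0\le t<\theta$. Integration by parts, followed by (8) and (9), gives

$$
\begin{aligned}
W&=\sum_{\alpha\in\{\theta,\,5\theta\}}\Bigl[t^2C''(\alpha-t)+2tC'(\alpha-t)+2C(\alpha-t)\Bigr]_{t=0}^{\theta}\\
&=\theta^2C''(4\theta)+2\theta\bigl(\zeta(3)+C'(4\theta)\bigr)+2C(4\theta)-2\bigl(C(\theta)+C(5\theta)\bigr)\\
&=\tfrac23\theta^2\kappa+\tfrac{10}9\theta\zeta(3)+\tfrac{16}9c-\tfrac{56}{27}\beta(4).
\end{aligned} \tag{11}
$$

**The sum $V$.** Its value is equivalent to a known log-sine evaluation (see [2]), and we include a short proof. Let $\omega=e^{i\pi/3}$. Expanding the geometric series gives

$$
\operatorname{Im}\int_0^1\frac{\omega\log^3z}{1-\omega z}\,dz=-6\operatorname{Im}\sum_{k\ge1}\frac{\omega^k}{k^4}=-6c.
$$

The integrand is holomorphic in the sector $|\arg z|<\pi/3$ and is $O(|\log z|^3)$ near $0$. By Cauchy's theorem we may replace the segment $[0,1]$ by the arc

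$$
z=2\sin t\;e^{i(\theta-t)},\qquad 0\le t\le\theta.
$$

On this arc $\log z=L+i(\theta-t)$ and $1-\omega z=e^{-2it}$, so $\omega\,dz/(1-\omega z)=2i\,dt$. Therefore

$$
-6c=2\int_0^\theta\bigl(L^3-3(\theta-t)^2L\bigr)\,dt=-6V-6\int_0^\theta(\theta-t)^2L\,dt.
$$

The last integral equals

$$
\Bigl[\tfrac12(\theta-t)^2C''(2t)+\tfrac12(\theta-t)C'(2t)+\tfrac14C(2t)\Bigr]_0^\theta=\tfrac14c-\tfrac12\theta\zeta(3).
$$

Hence

$$
V=\tfrac34c+\tfrac12\theta\zeta(3). \tag{12}
$$

### Step 5. Conclusion

By (10) and (11),

$$
Y+\tfrac34W=\theta\zeta(3)+\tfrac{13}{12}c-\tfrac{14}9\beta(4).
$$

Substituting this and (12) into (5) gives

$$
U=\tfrac{40}9\beta(4)-\tfrac32\theta\zeta(3)-\tfrac83c.
$$

Finally,

$$
9U+32V=40\beta(4)+\Bigl(16-\frac{27}2\Bigr)\theta\zeta(3)+(24-24)\,c=40\beta(4)+\frac5{12}\pi\zeta(3).
$$

This is (B), and the theorem is proved. ∎

## 5. Other coefficients

For every $r\ge0$, the coefficients of $xu^r$ in (1) and (2) give similar series for $\zeta(2r+3)$ and $\beta(2r+2)$ respectively. For example, the coefficient of $x$ in (2) gives

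$$
\sum_n\frac{a_n}{m}\left(3H_m+\frac4m\right)=8\beta(2),
$$

which is another conjecture of Sun, proved by Campbell [3]. The coefficient of $xu$ in (1) gives a weight-5 analogue of (A):

$$
\sum_n(-1)^na_n\left[\frac4{m^4}\Bigl(H_m+\frac7m\Bigr)-\frac{h_n}{m^2}\Bigl(5H_m+\frac{12}m\Bigr)\right]=31\zeta(5).
$$
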